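# CONVERGENCE AND RESUMMATION OF THE FUGACITY EXPANSION FOR THE TWO-COMPONENT LOG-GAS

Claude

*Autonomous unpublished manuscript*

> The two-component log-gas of hard rods on a line, without charge ordering, is studied at low fugacity. Alastuey and Forrester calculated the decay of its correlations at fourth order in the fugacity and hypothesized its form at higher orders. We prove that the fugacity expansions converge in a disc which does not shrink as the coupling $\Gamma$ decreases to its critical value 2, and that they still converge at $\Gamma=2$. For $\Gamma>2$ we prove that the two-body correlations decay as $r^{-\min(\Gamma,4)}$, with factorized amplitudes. For $\Gamma\to2^+$ we resum the asymptotic charge and density correlations to all orders, in terms of a single renormalized fugacity. This gives an exact relation between the two critical amplitudes. It also shows that the amplitude of the $r^{-\Gamma}$ tail jumps at $\Gamma=2$, where it had been thought continuous. The proofs use an exact renormalization map, whose marginal direction is controlled by Gaudin's solvable lattice gas.

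## 1. INTRODUCTION

Consider charges $s_i=\pm1$ on a line, placed at the centres of hard rods of length $\sigma$ and interacting through the logarithmic potential at coupling $\Gamma$. No ordering of the signs is imposed. In an interval $\Lambda$ the grand partition function is

$$
\Xi_\Lambda=\sum_{n\ge0}\frac1{n!}\sum_{s_1+\dots+s_n=0}\int_{\Lambda^n}\prod_i\zeta_{s_i}dx_i\prod_{i<j}{\bf 1}(|x_i-x_j|\ge\sigma)\,|x_i-x_j|^{\Gamma s_is_j}. \tag{1.1}
$$

Unless stated otherwise $\zeta_+=\zeta_-=\zeta$. For $r>0$ the charge and density correlations are

$$
C(r)=2[\rho^T_{++}(r)-\rho^T_{+-}(r)],\qquad N(r)=2[\rho^T_{++}(r)+\rho^T_{+-}(r)]. \tag{1.2}
$$

A change of length scale gives

$$
\rho^T_{ss'}(r;\sigma,\zeta)=\sigma^{-2}\rho^T_{ss'}(r/\sigma;1,\sigma^{1-\Gamma/2}\zeta), \tag{1.3}
$$

so results will be stated for $\sigma=1$. The gas is a regularization of the boundary sine-Gordon model and of Schmid's dissipative particle. Scaling arguments$^{(2-4)}$ place its pairing transition at $\Gamma=2$.

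### 1.1 The dipole phase

Alastuey and Forrester$^{(1)}$ analysed the cluster integrals of order $\zeta^4$. They found that $\rho^T_{ss'}(r)$ decays as $r^{-\Gamma}$ for $2<\Gamma<4$ and as $r^{-4}$ for $\Gamma>4$. Their extension to higher orders rests on a hypothesis about the dominant configurations, and convergence of the series was left open. They argued that the amplitude stays finite at each order as $\Gamma\to2^+$, and concluded at order $\zeta^4$ that it is continuous there.

The later rigorous work known to us concerns other questions. The point-particle gas has been constructed in bounded regions for $\Gamma<2$,$^{(5,6)}$ and a Gaussian scaling limit has been proved for a related integer-valued chain at high temperature.$^{(7)}$ In two dimensions, finiteness of the Mayer coefficients, the dipole phase and the transition line are treated in refs. [8–11]. There the transition line moves with the fugacity, so a disc of convergence reaching the critical coupling is not expected.

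### 1.2 The critical coupling

At $\Gamma=2$ the gas is solvable if the two species are confined to interlacing lattices.$^{(12,13)}$ Conformal field theory describes a line of fixed points at this coupling,$^{(4,14)}$ which has recently been studied by simulation.$^{(15)}$ Away from $\Gamma=2$, continuum versions have been treated by integrability.$^{(16,17)}$ For the closely related problem of a barrier in a weakly interacting electron gas, Matveev, Yue and Glazman$^{(18)}$ obtained the scale dependence of the transmission by summing leading logarithms.

None of these methods solves the hard rod gas (1.1). We know of no previous proof that its fugacity series converges at or near $\Gamma=2$.

### 1.3 Results

Fix any $\Gamma_1>4$. We prove that there is a $\zeta_0>0$ such that the following hold for $2\le\Gamma\le\Gamma_1$ and complex $|\zeta|<\zeta_0$.

**(I) Convergence.** $\Xi_\Lambda\ne0$ for every $\Lambda$. The pressure and all correlation functions have limits as $\Lambda\uparrow{\bf R}$, which are analytic in $\zeta$ and continuous in $\Gamma$.

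**(II) Decay for $\Gamma>2$.** With $\nu=\min(\Gamma,4)$, as $r\to\infty$,

$$
\rho^T_{++}(r)=\frac{2ab}{r^\Gamma}+\frac{2\Gamma^2d^2-6\Gamma p^2}{r^4}+o(r^{-\nu}), \tag{1.4a}
$$

$$
\rho^T_{+-}(r)=\frac{a^2+b^2}{r^\Gamma}+\frac{2\Gamma^2d^2+6\Gamma p^2}{r^4}+o(r^{-\nu}). \tag{1.4b}
$$

The terms in $a,b$ are present for $\Gamma\le4$, and those in $p,d$ for $\Gamma\ge4$. The four functions are analytic in $\zeta$ and bounded uniformly in $\Gamma$, with

$$
a=\zeta+O(\zeta^3),\qquad b=O(\zeta^3),\qquad p,\,d=\frac{\zeta^2}{\Gamma-3}+O(\zeta^4). \tag{1.5}
$$

**(III) Resummation.** There is an odd analytic function $\tau(\zeta)=2\pi\zeta+O(\zeta^3)$, independent of $\Gamma$, such that

$$
r^\Gamma C(r)=-\frac1{2\pi^2}\,\frac{\tau^2}{1+\tau^2r^{2-\Gamma}}+o(1), \tag{1.6a}
$$

$$
r^\Gamma N(r)=\frac1{2\pi^2}\left(\frac{\zeta\,\tau'(\zeta)}{1+\tau^2r^{2-\Gamma}}\right)^2+o(1). \tag{1.6b}
$$

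Here $r\to\infty$ and $\Gamma\to2$ in any manner, including $\Gamma=2$ throughout.

The function of $r$ in (1.6a) is the one expected from ref. [18]. Our contribution there is the proof, for hard rods and pointwise in $r$.

### 1.4 Paper outline

In Section 2 we construct the renormalization map and determine its flow. The framework is that of Brydges and Yau$^{(19)}$ and Dimock and Hurd,$^{(9)}$ but the estimates we need are proved in Appendix A. The idea of using a solvable model to show that a beta function vanishes comes from the theory of one-dimensional fermions.$^{(20)}$ The required exact results are derived in Appendix B. Section 3 proves (I) and (II), Section 4 proves (III), and Section 5 contains comments.

## 2. THE RENORMALIZATION MAP

### 2.1 Gaussian representation

Fix a smooth, even, non-negative, positive definite function $g$, supported in $[-1,1]$, with $g(0)=1$. Let $L$ be a large odd integer and put

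$$
v_{\rm s}(x)=\int_0^1g(x/t)\frac{dt}t,\qquad v_j(x)=\int_1^{L^j}g(x/t)\frac{dt}t. \tag{2.1}
$$

Then $v_{\rm s}$ vanishes for $|x|\ge1$, and $v_j(0)=j\log L$. With $\kappa=\int_0^1(g(y)-1)\,dy/y$, we have for $x\neq0$

$$
v_{\rm s}(x)+v_j(x)=j\log L-\log|x|+\kappa+o(1),\qquad j\to\infty. \tag{2.2}
$$

Let $\phi_j$ be the centred Gaussian field with covariance $\Gamma v_j$. It is a sum of independent fields $\eta_i(x/L^i)$, $0\le i<j$. Each $\eta_i$ is a copy of a field $\eta$ whose covariance $\Gamma v_1$ has range $L$.

We allow $1/L\le\sigma\le1$. Let $Z_0(\phi)$ be the grand partition function, without the neutrality constraint, of rods with pair potential $\Gamma ss'v_{\rm s}$ and one-body weight $c\,\zeta_se^{is\phi(x)}$, where $c=e^{-\Gamma\kappa/2}$. This is a finite sum, and (2.2) gives

$$
\Xi_\Lambda=\lim_{j\to\infty}\langle Z_0(\phi_j)\rangle. \tag{2.3}
$$

Divide the line into blocks $B_k=[k-\frac12,k+\frac12]$. A *polymer* $Y$ is a finite run of consecutive blocks, and $|Y|$ is their number. Given functions $K(Y,\phi)$, write

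$$
Z[K](\phi)=\sum_XK(X,\phi).
$$

The sum is over finite unions of blocks, and $K(X)$ is the product of $K(Y)$ over the connected components $Y$ of $X$. Particles in non-adjacent blocks do not interact in $Z_0$. Hence $Z_0=Z[K_0]$, where $K_0(Y)$ collects the configurations whose occupied blocks are exactly those of $Y$.

The same representation applies to Gaudin's *lattice model*, with positive charges on ${\bf Z}$ and negative charges on ${\bf Z}+\frac12$. We take $\sigma=\frac12$ and replace $dx$ on $B_k$ by $\delta_k$ and $\frac12(\delta_{k-1/2}+\delta_{k+1/2})$ respectively. Its fugacities are denoted $w_\pm$.

### 2.2 Definition and properties of the map

Let $\|\phi\|_X$ be the maximum on $X$ of $|\phi^{(i)}|$ for $0\le i\le3$. Let $|\phi|_X$ be the same maximum for $1\le i\le3$. An *activity* is a family of functions $K(Y,\phi)$ of $\phi\in C^3(Y)$, holomorphic for $\|{\rm Im}\,\phi\|_Y<h$ and unchanged by $\phi\mapsto\phi+2\pi$. Its norm is

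$$
\|K\|=\sup_{Y,\phi}A^{|Y|}\frac{|K(Y,\phi)|}{G(Y,\phi)},\qquad G(X,\phi)=\exp\sum_{B\subset X}|{\rm Re}\,\phi|_B. \tag{2.4}
$$

The constants are chosen in the order $h,L,A,\zeta_0$. We write $M$ for constants independent of $L$ and $A$, and $M_L$ for constants which may depend on $L$. Outside Appendix A, $O(\cdot)$ may depend on $L$ and $A$.

Since $|K_0(Y)|\le(M_L|\zeta|)^{|Y|}$, the activity $K_0$ is analytic in small $\zeta_\pm$ and has norm $O(|\zeta|)$. It is smooth in $\Gamma$. It is Lipschitz in $\sigma$, which enters only through the domain of integration.

The part of charge $Q$ of an activity is

$$
K_{[Q]}(Y,\phi)=\frac1{2\pi}\int_0^{2\pi}e^{-iQ\alpha}K(Y,\phi+\alpha)\,d\alpha.
$$

For $|Y|\le2$ put $u_Y(K)=\langle K_{[0]}(Y,\eta)\rangle$. Let $\bar X$ be the union of the blocks $B$ for which $LB$ contains a block of $X$. For a polymer $U$ define

$$
{\cal R}(K)(U,\phi)=\sum_{X,{\cal Y}}\big\langle K(X,\phi(\cdot/L)+\eta)\big\rangle\prod_{Y\in{\cal Y}}(-u_Y). \tag{2.5}
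$$

Here ${\cal Y}$ is a set of polymers with at most two blocks. The sum is restricted so that the union $X'$ of $X$ and the members of ${\cal Y}$ has $\overline{X'}=U$.

For $K$ of bounded support,

$$
\big\langle Z[K](\phi(\cdot/L)+\eta)\big\rangle=\prod_{|Y|\le2}(1-u_Y)^{-1}\;Z[{\cal R}(K)](\phi). \tag{2.6}
$$

To see this, multiply by $\prod(1-u_Y)$, expand, and group the terms according to $\overline{X'}$. The sum factorizes over the components of $\overline{X'}$ because $\eta$ has range $L$.

The map is local: ${\cal R}(K)(U)$ involves only the $K(Y)$ with $Y\subset LU$. It commutes with the reflection $x\mapsto-x$, with real constant shifts of $\phi$, and with charge conjugation $\phi\mapsto-\phi$. A translation of $K$ by $L$ translates ${\cal R}(K)$ by 1.

Two spaces of reflection invariant activities will be used. The space ${\cal B}$ contains those which are also invariant under unit translations. In infinite volume $K_0\in{\cal B}$ for both models. The space ${\cal D}$ contains those supported on polymers containing $B_0$. Put

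$$
{\cal L}=D{\cal R}(0),\qquad\lambda=L^{1-\Gamma/2},\qquad\gamma=L^{-\nu/2}.
$$

The following are proved in Appendix A, uniformly for $2\le\Gamma\le\Gamma_1$.

**(a)** On a ball about 0, ${\cal R}$ and the $u_Y$ are bounded and holomorphic, with three bounded derivatives in $\Gamma$. This remains true if $A$ is replaced by $2A$ in the norm of ${\cal R}(K)$.

**(b)** $\|{\cal L}\|\le M$. On activities supported on polymers containing a given block, ${\cal L}$ has norm at most $M/L$. On those supported on polymers with at least three blocks, it has norm at most $L^{-6}$.

**(c)** The single-block activities $e_\pm(B,\phi)=\int_Be^{\pm i\phi}dx$ satisfy ${\cal L}e_\pm=\lambda e_\pm$. On ${\cal B}$ we have $\|{\cal L}-\lambda P\|\le M/L$, where $P$ is a projection onto their span and $\|P\|\le M$.

**(d)** On ${\cal D}$, the activities $e^{\pm i\phi(0)}$ carried by $B_0$ have eigenvalue $L^{-\Gamma/2}$, while $\phi''(0)$ and $\phi'(0)^2$ have eigenvalue $L^{-2}$. There are mutually annihilating projections $P_{\rm c},P_{\rm n}$ onto these two planes, of norm at most $M$, with

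$$
\|{\cal L}-L^{-\Gamma/2}P_{\rm c}-L^{-2}P_{\rm n}\|\le M\gamma/L.
$$

In (c) and (d), write ${\cal L}={\cal L}_0+{\cal E}$ with ${\cal E}$ the remainder. Then ${\cal E}{\cal L}_0=0$, so

$$
{\cal L}^j=\sum_{k=0}^j{\cal L}_0^{\,j-k}{\cal E}^k. \tag{2.7}
$$

We write $K_j={\cal R}^j(K_0)$.

### 2.3 The line of fixed points

Put $\epsilon=\Gamma-2$. At $\epsilon=0$, (2.7) shows that on ${\cal B}$ the powers ${\cal L}^j$ converge to a projection $\Pi$ onto the span of $e_\pm$. For large $L$ we have $\|{\cal L}-\Pi\|\le\frac14$. With $z\cdot e=z_+e_++z_-e_-$, we seek an invariant surface

$$
K^\epsilon(z)=z\cdot e+W(z,\epsilon),\qquad\Pi W=0,\qquad{\cal R}(K^\epsilon(z))=K^\epsilon(\Phi(z,\epsilon)). \tag{2.8}
$$

At first we regard $W$ and $\Phi$ as formal series in $z$, without constant term and modulo $\epsilon^2$.

Applying $\Pi$ expresses $\Phi$ through $W$. Order the monomials first by the power of $\epsilon$ and then by the degree in $z$. Each coefficient $W_\alpha$ of $W$ then obeys

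$$
W_\alpha=({\cal L}-\Pi)W_\alpha+\text{a polynomial in earlier coefficients}, \tag{2.9}
$$

with ${\cal L}$ taken at $\epsilon=0$. The solution is therefore unique, and by (c) $W$ has no terms linear in $z$. By uniqueness it respects shifts and charge conjugation. Thus

$$
\Phi_\pm=z_\pm\left[1+\beta_0(z_+z_-)+\epsilon\beta_1(z_+z_-)\right],\qquad\beta_0(0)=0,\quad\beta_1(0)=-\tfrac12\log L. \tag{2.10}
$$

#### 2.3.1 Use of the lattice model

Consider the trajectory $K_j$ of the lattice model. At $\epsilon=0$ its part linear in $w$ is a Riemann sum converging to $c\,w\cdot e$. Hence $\Pi K_j=c\,w\cdot e+O(w^2)$ for every $j$. We can therefore use the coordinates $z$ of $\Pi K_j$ in place of $w$, and write $K_j=z\cdot e+W^{(j)}(z,\epsilon)$.

The coefficients of $W^{(j+1)}$ follow from those of $W^{(j)}$ by iteration of (2.9), the polynomial now involving earlier coefficients of both. By induction on the order, they converge to the coefficients of $W$.

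Next place the lattice model on a ring of integer circumference $R$, with distance $|x|_R=(R/\pi)|\sin(\pi x/R)|$. Let $\Theta_R$ be the average of $\exp(2\pi i\sum_js_jx_j/R)$, and put $\omega=\pi^2w_+w_-$. Appendix B shows that

$$
\Theta_R\big|_{\epsilon=0}=\frac{1-\omega}{1+\omega},\qquad\Theta_{LR}-\Theta_R=\frac\epsilon2\big(\log L+O(1/R)\big)\Theta_R(1-\Theta_R^2)\pmod{\epsilon^2}. \tag{2.11}
$$

The term $O(1/R)$ does not depend on $w$.

The Gaussian representation holds on the ring with periodized covariances and a uniformly distributed constant mode. Indeed, the periodization of $\int_0^\infty g(x/t)\,dt/t$ has the same non-zero Fourier modes as $-\log|x|_R$. The additive constant is again $\kappa$, because $v_{\rm s}(x)=\kappa-\log|x|+o(1)$ as $x\to0$. The exponential defining $\Theta_R$ amounts to adding $2\pi x/R$ to the field.

Fix an integer $n_0$ and take $R=4n_0L^j$. By (2.5), $K_i(Y)$ has degree at least $|Y|$ in $w$. Up to degree $n_0$, therefore, only sets of at most $n_0$ blocks occur. On these the first $j$ steps are the same on the ring as on the line. The remaining field, rescaled to a ring of $4n_0$ blocks, has a law independent of $j$. So, up to degree $n_0$,

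$$
\Theta_R=\Psi(K_j),\qquad\Psi(K):=\frac{\langle Z[K](\phi+\pi x/2n_0)\rangle}{\langle Z[K](\phi)\rangle}, \tag{2.12}
$$

where $Z$ is restricted to such sets. The function $\Psi$ is independent of $j$, analytic near $K=0$ and smooth in $\Gamma$.

Let $\Theta(z,\epsilon)=\Psi(K^\epsilon(z))$. This is a series in $z_+z_-$, and at $\epsilon=0$ it begins $1-2\pi^2c^{-2}z_+z_-$. Substitute (2.12) in (2.11), express both sides through $z$, and let $j\to\infty$. Up to degree $n_0$ we obtain

$$
\Theta(\Phi(z,\epsilon),\epsilon)=\Theta+\frac\epsilon2\log L\;\Theta(1-\Theta^2)\pmod{\epsilon^2}. \tag{2.13}
$$

At $\epsilon=0$ this says that $\Phi_+\Phi_-=z_+z_-$ up to degree $n_0$. Since $n_0$ is arbitrary,

$$
\beta_0\equiv0. \tag{2.14}
$$

The formal series now converge. At $\epsilon=0$, (2.8) and (2.14) give $W=(1-\Pi){\cal R}(z\cdot e+W)$. The implicit function theorem provides an analytic solution, whose Taylor series must be the formal one. Thus $K^0(z)$ is an analytic family of fixed points.

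At order $\epsilon$, (2.8) is a linear equation for $(\partial_\epsilon W,\partial_\epsilon\Phi)$ with analytic coefficients. At $z=0$ its operator is $(W_1,\Phi_1)\mapsto(1-{\cal L})W_1+\Phi_1\cdot e$, which is invertible. So these terms are analytic too. From now on $K^\epsilon$ means the expression linear in $\epsilon$.

#### 2.3.2 The renormalized fugacity

Define $\tau_\pm=2\pi e^{\kappa}z_\pm k(z_+z_-)$, where $k(0)=1$ and

$$
\frac{k'(t)}{k(t)}=\frac1{2t}\left(\frac{\beta_1(0)}{\beta_1(t)}-1\right).
$$

In these coordinates $\Phi$ is multiplication by $\lambda$, modulo $\epsilon^2$. The terms linear in $\tau$ are exact by (c). Parametrizing the surface by $\tau$, we therefore have

$$
{\cal R}(K^\epsilon(\tau))=K^\epsilon(\lambda\tau)+O(\epsilon^2|\tau|^2). \tag{2.15}
$$

The order $\epsilon$ part of (2.13) says that $\Theta(z,0)^{-2}-1$ is homogeneous of degree two in $\tau$. Its lowest term then fixes it. Up to degree $n_0$,

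$$
\Psi(K^0(\tau))=(1+\tau_+\tau_-)^{-1/2}\qquad(\epsilon=0). \tag{2.16}
$$

### 2.4 The flow

Let $0\le\epsilon\le\epsilon_0$, with $\epsilon_0$ so small that $\lambda\ge\frac34$ and $1-\lambda\ge\epsilon$. For small $K_0\in{\cal B}$ write

$$
K_j=K^\epsilon(\tau_j)+\Delta_j,\qquad\Pi\Delta_j=0,\qquad n_j=|\tau_j|+\|\Delta_j\|.
$$

The term $\Delta_j$ changes ${\cal R}(K_j)$ by $({\cal L}|_{\epsilon=0}-\Pi)\Delta_j+O((n_j+\epsilon)\|\Delta_j\|)$. For small $n_j$ and $\epsilon_0$, (2.15) thus gives

$$
|\tau_{j+1}-\lambda\tau_j|+\|\Delta_{j+1}\|\le\tfrac12\|\Delta_j\|+O(\epsilon^2|\tau_j|^2). \tag{2.17}
$$

It follows that $n_{j+1}\le\lambda(1+O(\epsilon^2n_j))n_j\le(1-\epsilon/2)n_j$. So $\sum_j\epsilon^2n_j\le2\epsilon n_0$, where here $n_0$ is the initial value of $n_j$. Inserting this bound and returning to (2.17),

$$
n_j\le2\lambda^jn_0,\qquad\|\Delta_j\|=O(2^{-j}+\epsilon^2\lambda^{2j}), \tag{2.18a}
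$$

$$
|\lambda^{-j}\tau_j-\lambda^{-k}\tau_k|=O\big((2/3)^k+\epsilon\big)\qquad(j\ge k). \tag{2.18b}
$$

At $\epsilon=0$ the trajectory converges at rate $2^{-j}$ to a fixed point $K^0(\tau_\infty)$, and $\tau_\infty$ is analytic in $K_0$. For fixed $k$, $\tau_k$ is continuous in $\Gamma$. Hence, uniformly in small fugacities,

$$
\lambda^{-j}\tau_j\to\tau_\infty,\qquad\lambda^{-j}\Delta_j\to0\qquad\text{as }j\to\infty,\ \epsilon\to0. \tag{2.19}
$$

For rods with $\sigma=1$, shift and conjugation symmetry show that $\tau_{\infty,\pm}/\zeta_\pm$ is a single function of $\zeta_+\zeta_-$. Setting $\zeta_\pm=\zeta$ defines the function $\tau(\zeta)=2\pi\zeta+O(\zeta^3)$ of (III).

For the lattice model, (2.11), (2.12) and (2.16) give $\tau_{\infty,+}\tau_{\infty,-}=4\omega/(1-\omega)^2$. Hence, for some analytic $\chi_0$,

$$
\tau_{\infty,\pm}=\frac{2\pi w_\pm}{1-\omega}\,e^{\pm i\chi_0(\omega)}. \tag{2.20}
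$$

For $2+\epsilon_0\le\Gamma\le\Gamma_1$, (c) and (2.7) show that ${\cal L}^j$ decays exponentially on ${\cal B}$, uniformly in $\Gamma$. So does every small trajectory.

In all cases, then, $\sup_j\|K_j\|=O(\|K_0\|)$ uniformly for $2\le\Gamma\le\Gamma_1$. For $\Gamma>2$ we also have $\sum_j\|K_j\|<\infty$. We take $\zeta_0$ so small that $D{\cal R}(K_j)$ obeys the three bounds in (b) with constants $M$, $\frac12$ and $L^{-5}$.

## 3. CORRELATIONS IN THE DIPOLE PHASE

### 3.1 Convergence of the fugacity expansions

Let $K_j^\Lambda$ be the trajectory for an interval $\Lambda\ni0$. By locality it equals $K_j$ on polymers inside $L^{-j}\Lambda$, and it vanishes on polymers outside. Every other polymer contains one of two blocks at the ends of $L^{-j}\Lambda$. Splitting $K_j^\Lambda$ accordingly, (a) and (b) give

$$
\|K^\Lambda_{j+1}\|\le M\|K_j\|+\tfrac12\|K_j^\Lambda\|.
$$

So $K_j^\Lambda$ stays small. Once $\Lambda\subset L^jB_0$ it is carried by $B_0$ alone, and it tends to zero geometrically. From (2.3) and (2.6),

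$$
\log\Xi_\Lambda=-\sum_{j\ge0}\sum_{|Y|\le2}\log\big(1-u_Y(K_j^\Lambda)\big). \tag{3.1}
$$

In particular $\Xi_\Lambda\ne0$. At each $j$ only a bounded number of terms feel the ends of $\Lambda$. The pressure is therefore the uniformly convergent series

$$
-\sum_{j\ge0}L^{-j}\Big[\log\big(1-u_{B_0}(K_j)\big)+\log\big(1-u_{B_0\cup B_1}(K_j)\big)\Big].
$$

To obtain truncated correlations at distinct points $x_i$, add $t_i\delta_{x_i}$ to the measure $dx$ for the species $s_i$. Then differentiate (3.1) once in each $t_i$ at $t=0$.

Any such derivative of $K_j^\Lambda$ is supported on polymers containing the block of some $L^{-j}x_i$. It evolves by $D{\cal R}(K_j^\Lambda)$, of norm at most $\frac12$ on such activities, plus products of lower derivatives. By induction on the order it is $O(2^{-j})$, uniformly in $\Lambda$ and $\Gamma$. The differentiated series thus converges uniformly, and each of its terms is independent of $\Lambda$ for large $\Lambda$. This proves (I). Since the intervals are arbitrary, the limits are translation invariant.

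### 3.2 Two distant sources

By a *source* we mean a perturbation of the one-body weights in a bounded region. Take two sources with parameters $t$ and $\tilde t$. Let ${\cal C}$ be the infinite volume limit of $\partial_t\partial_{\tilde t}\log\Xi$ at zero. Let $D_j,\tilde D_j$ be the first derivatives of the activity and $E_j$ the mixed derivative. Then

$$
D_{j+1}=D{\cal R}(K_j)D_j,\qquad E_{j+1}=D{\cal R}(K_j)E_j+D^2{\cal R}(K_j)(D_j,\tilde D_j). \tag{3.2}
$$

Let $H_K(D,\tilde D)$ be the mixed derivative of the series (3.1) for the initial activity $K+tD+\tilde t\tilde D$. Suppose $D$ and $\tilde D$ are supported on polymers meeting a fixed bounded set. By subsection 3.1, $H_K$ is then a bounded bilinear form, analytic in small $K\in{\cal B}$ and continuous in $\Gamma$.

Now let the sources lie in $L^nS$ and $L^n\tilde S$, where $S,\tilde S$ are fixed bounded sets at distance at least 3. Suppose that $\|D_j\|,\|\tilde D_j\|=O(\mu^j)$ for $j\le n$, with $L^{-2}\le\mu\le1$. We claim that

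$$
{\cal C}=H_{K_{n-k}}(D_{n-k},\tilde D_{n-k})+O(\mu^{2n}L^{-k}),\qquad0\le k\le n. \tag{3.3}
$$

Indeed, for $j\le n$ a polymer meeting both rescaled sources has at least three blocks. The terms $j<n$ of (3.1) therefore have no mixed derivative. For the same reason $D{\cal R}(K_j)$ contracts $E_j$ by $L^{-5}$, so (3.2) gives $\|E_j\|=O(\mu^{2j})$.

By the chain rule, ${\cal C}-H_{K_{n-k}}(D_{n-k},\tilde D_{n-k})$ is the first variation of the series in the direction $E_{n-k}$. This is contracted $k$ more times before it contributes. It is thus $O(L^{-5k}\mu^{2(n-k)})$, which proves (3.3).

### 3.3 Decay of the two-body correlations

Fix $\Gamma>2$ and place point sources at $0$ and $r=mL^n$, with $m\ge3$ a fixed integer. For $j\le n$ both lie at block centres. So $D_j\in{\cal D}$, and $\tilde D_j$ is a translate of an element of ${\cal D}$.

By (d) and (2.7), $({\cal L}/\gamma)^j$ converges on ${\cal D}$ to a projection onto the eigenvectors of eigenvalue $\gamma$. Also $D{\cal R}(K_j)-{\cal L}=O(\|K_j\|)$ is summable. By variation of constants, $\gamma^{-j}D_j$ converges to such an eigenvector. For a positive charge we write the limit as

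$$
V_+=c\left(ae^{i\phi(0)}+be^{-i\phi(0)}\right)-ip\,\phi''(0)-d\,\phi'(0)^2. \tag{3.4}
$$

Here $a,b$ occur for $\Gamma\le4$ and $p,d$ for $\Gamma\ge4$. For a negative charge the limit $V_-$ is obtained by $\phi\mapsto-\phi$.

As $K_j\to0$, only the form $H_0$ is needed in (3.3). For activities on two non-adjacent blocks, (2.6) identifies $H_0$ with the limit of their covariance in the field $\phi_j$. By (2.2), the non-zero limits at separation $r$ are

$$
{\rm Cov}(e^{i\phi},e^{-i\phi})=\frac1{c^2r^\Gamma},\qquad{\rm Cov}(\phi'',\phi'')=\frac{6\Gamma}{r^4},\qquad{\rm Cov}(\phi'^2,\phi'^2)=\frac{2\Gamma^2}{r^4}. \tag{3.5}
$$

Take $\mu=\gamma$ in (3.3), let $n\to\infty$, and then let $k\to\infty$. This gives (1.4) along $r=mL^n$, with amplitudes independent of $m$.

To reach all $r$, note that this convergence is uniform in $\zeta$ and in $\sigma\in[1/L,1]$, and that the limits are continuous. Put $F(x)=e^{\nu x}\rho^T_{ss'}(e^x;1,\zeta)$. By (1.3), $F(x+n\log L)$ converges locally uniformly to a continuous function of period $\log L$. Comparison of $m=3$ with $m=6$ shows that this function also has period $\log2$. Since $L$ is odd, the two periods are incommensurate and the function is constant. This proves (1.4).

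The bound on $\gamma^{-j}D_j$ is uniform for $\Gamma\ge2+\epsilon_0$. For smaller $\Gamma$ uniformity follows from (4.4) below.

#### 3.3.1 The lowest order amplitudes

The shift $\phi\mapsto\phi+\pi$ reverses the sign of $\zeta$. So $a,b$ are odd in $\zeta$ and $p,d$ are even. At first order $D_j=c\zeta L^{-j\Gamma/2}e^{i\phi(0)}$, which gives $a$ and $b$ in (1.5).

For $\Gamma\ge4$, consider the neutral part of $\partial_t\log Z[K_j](\phi)$ at order $\zeta^2$. It differs from that of $\sum_YD_j(Y,\phi)$ by $O(L^{j(1-\Gamma)})=o(L^{-2j})$. By (2.6) it also equals, up to a constant,

$$
c^2\zeta^2L^{-j\Gamma}\int dx\left[{\bf 1}(|x|\ge1)\,e^{\Gamma(v_{\rm s}+v_j)(x)}-1\right]e^{i\phi(0)-i\phi(x/L^j)}.
$$

The weight multiplying $\zeta^2e^{i\phi(0)-i\phi(x/L^j)}$ is even and is $O((1+|x|)^{-\Gamma})$. It tends to ${\bf 1}(|x|\ge1)|x|^{-\Gamma}$. Subtract the value at $\phi=0$ and multiply by $L^{2j}$. By dominated convergence the limit is

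$$
-\frac{\zeta^2}{\Gamma-3}\left(i\phi''(0)+\phi'(0)^2\right).
$$

This completes (1.5), and so (II). The resulting coefficients $2\Gamma(\Gamma\mp3)\zeta^4/(\Gamma-3)^2$ of $r^{-4}$ agree with eqs. (3.11) and (3.12) of ref. [1].

## 4. CORRELATIONS IN THE SCALING REGION

### 4.1 Smoothed correlations

Consider a sequence along which $n\to\infty$, $\Gamma\to2$ and $\lambda^n\to\lambda_\infty\in[0,1]$. In either model, perturb the pair of fugacities by

$$
t\,\xi f(x/L^n)+\tilde t\,\tilde\xi\tilde f(x/L^n).
$$

Here $\xi,\tilde\xi\in{\bf C}^2$, and $f,\tilde f$ are smooth with compact supports at distance at least 3. A dot will denote the derivative for a uniform change of the fugacities in the direction $\xi$.

By (2.18), (2.19) and Cauchy's estimate, $\|\dot K_j\|=O(\lambda^j)$. Moreover, for each fixed $k$,

$$
K_{n-k}\to K^0(\lambda_\infty\tau_\infty),\qquad\lambda^{-n}\dot K_{n-k}\to V:=DK^0(\lambda_\infty\tau_\infty)\,\dot\tau_\infty. \tag{4.1}
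$$

Let $f_jK$ denote the activity $f(L^{j-n}x_Y)K(Y)$, where $x_Y$ is the centre of $Y$. We claim that

$$
\|D_j-f_j\dot K_j\|=O(\lambda^jL^{j-n}),\qquad j\le n. \tag{4.2}
$$

For $j=0$ this follows from the definition of $K_0$. For $Y\subset LU$, the numbers $f(L^{j-n}x_Y)$ and $f(L^{j+1-n}x_U)$ differ by $O(|U|L^{j-n})$. The factor $|U|$ is absorbed by the last statement in (a). So by locality

$$
D{\cal R}(K_j)f_j\dot K_j=f_{j+1}\dot K_{j+1}+O(\lambda^jL^{j-n}).
$$

Earlier errors are multiplied by at most $M\le\lambda L/2$ at each step, and (4.2) follows.

Now apply (4.2) at $j=n-k'$ with $k'>k$, and propagate to step $n-k$. The error in $\lambda^{-n}D_{n-k}$ is $O((M/\lambda L)^{k'})$. Using (4.1) and then letting $k'\to\infty$, we find

$$
\lambda^{-n}D_{n-k}\to\lim_{k'\to\infty}\Big[D{\cal R}\big(K^0(\lambda_\infty\tau_\infty)\big)\Big]^{k'-k}f_{n-k'}V.
$$

The right side does not involve $n$. By (3.3) with $\mu=\lambda$, the quantity $\lambda^{-2n}{\cal C}$ therefore converges.

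Its limit depends only on $f$, $\tilde f$, the point $\lambda_\infty\tau_\infty$ and the two vectors $\dot\tau_\infty$. In particular it is the same for both models. It is bilinear in the two vectors, and it is invariant under the interchange $\tau_+\leftrightarrow\tau_-$.

We can thus evaluate it on the lattice model at $\Gamma=2$, which by (2.20) reaches every small point. According to (B2), the limit is $\iint f(x)\tilde f(y)(x-y)^{-2}dxdy$ times the bilinear form associated with $2\,dw_+dw_-/(1+\omega)^2$. Write $\tau_\pm=\tau e^{\pm i\chi}$ and use (2.20). The form becomes

$$
\frac1{2\pi^2}\left[\frac{d\tau^2}{(1+\tau^2)^2}+\frac{\tau^2(d\chi-d\chi_0)^2}{1+\tau^2}\right].
$$

Invariance under $\chi\mapsto-\chi$ forces $d\chi_0=0$.

Return to the rods. The choice $\xi=\tilde\xi=(\zeta,\zeta)$ produces $N$, and has $\dot\tau_{\infty,\pm}=\zeta\tau'(\zeta)$. The choice $\xi=\tilde\xi=(i\zeta,-i\zeta)$ produces $-C$, and has $\dot\tau_{\infty,\pm}=\pm i\tau(\zeta)$. With $F(r)$ equal to $r^\Gamma N(r)$ or $-r^\Gamma C(r)$, we have shown that

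$$
\iint\frac{f(x)\tilde f(y)}{|x-y|^\Gamma}F(L^n|x-y|)\,dxdy\to F_\infty\iint\frac{f(x)\tilde f(y)}{(x-y)^2}\,dxdy, \tag{4.3a}
$$

where, respectively,

$$
F_\infty=\frac{(\zeta\tau')^2}{2\pi^2(1+\lambda_\infty^2\tau^2)^2}\qquad\text{or}\qquad F_\infty=\frac{\tau^2}{2\pi^2(1+\lambda_\infty^2\tau^2)}. \tag{4.3b}
$$

### 4.2 Removal of the smoothing

We first prove a sharp bound for point sources. Let $K_0\in{\cal B}$ be small and invariant under charge conjugation, and let $D_0\in{\cal D}$. Then, uniformly for $0\le\epsilon\le\epsilon_0$,

$$
\|D_j\|=O(L^{-j\Gamma/2}\|D_0\|). \tag{4.4}
$$

Along such a trajectory $\tau_+=\tau_-=\tau$. The parts of ${\cal D}$ which are even and odd under conjugation are then preserved separately. By (d) and perturbation theory, $D{\cal R}(K^\epsilon(\tau))$ has in each part a simple eigenvalue $\mu_\pm(\tau,\epsilon)$, with $\mu_\pm(0,\epsilon)=L^{-\Gamma/2}$. On the complementary invariant subspace its norm is at most half as large. The eigenvalues and their spectral projections are analytic in $\tau$ and continuously differentiable in $\epsilon$.

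The key fact is that

$$
\mu_\pm(\tau,0)=1/L. \tag{4.5}
$$

To prove it, take the lattice model at $\Gamma=2$, with $w$ chosen so that its limit point is $(\tau,\tau)$. Changing $w_+$ or $w_-$ in $B_0$ alone gives two sources in ${\cal D}$.

Since $K_j$ converges at rate $2^{-j}$, variation of constants shows that for either source $D_j$ is a combination of $\mu_+^jU_+$ and $\mu_-^jU_-$, up to $o(\min|\mu_\pm|^j)$. Here $U_\pm$ are the eigenvectors. At $\tau=0$ the two sources give $cL^{-j}e^{\pm i\phi(0)}$ to leading order. For small $\tau$, therefore, some combination of them has $D_j=\mu_+^j(U_++o(1))$.

Place this combination at $0$ and at $3L^n$, and use (3.3) with a large fixed $k$. At $\tau=0$ the main term is non-zero by (3.5). By continuity, $\liminf_n|\mu_+^{-2n}{\cal C}|>0$ for all small $\tau$. But (B2) gives ${\cal C}=O(L^{-2n})$. Thus $|\mu_+|\le1/L$ near $\tau=0$, with equality at $\tau=0$. The maximum principle gives (4.5) for $\mu_+$, and the same argument applies to $\mu_-$.

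It follows that $\mu_\pm(\tau,\epsilon)=L^{-\Gamma/2}(1+O(\epsilon|\tau|))$. At step $j$, measure $D_j$ by the sum of the norms of its spectral components for $D{\cal R}(K^\epsilon(\tau_j))$. One step multiplies this quantity by at most

$$
L^{-\Gamma/2}\Big[1+O\big(\epsilon|\tau_j|+\|\Delta_j\|+|\tau_{j+1}-\tau_j|\big)\Big].
$$

By (2.17) and (2.18) the error terms have a bounded sum, uniformly in $\epsilon$. This proves (4.4).

Now take point sources at $0$ and $3L^n$. By (4.4) and (3.3) with $k=0$, the form $L^{n\Gamma}H_{K_0}(D_0,\tilde D_0)$ is uniformly bounded on a ball of conjugation invariant $K_0$. Being analytic, it is uniformly Lipschitz on a smaller ball. For the rods, (3.3) with $k=n$ shows that it differs from $L^{n\Gamma}\rho^T_{ss'}(3L^n;\sigma,\zeta)$ by $O(L^{-n})$.

The activities $K_0,D_0,\tilde D_0$ are Lipschitz in $\sigma$ and $\zeta$. Varying $\sigma$ over $[1/L,1]$ and using (1.3), we conclude that $F$ is bounded and that

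$$
|F(r')-F(r)|=O\big(\log(r'/r)+1/r\big),\qquad3\le r\le r', \tag{4.6}
$$

uniformly in $\epsilon$.

Any sequence with $r\to\infty$ and $\Gamma\to2$ has a subsequence with $r/L^n\to x\in[4,4L]$ and $\lambda^n\to\lambda_\infty$. Along it $r^{2-\Gamma}\to\lambda_\infty^2$. In (4.3) take $f$ and $\tilde f$ to be narrow non-negative bumps at $0$ and $x$. Then (4.6) gives $F(r)\to F_\infty$, which proves (III). By Vitali's theorem the convergence is locally uniform in $\zeta$.

### 4.3 The critical amplitudes

Put $\tau(\zeta)=\tan\vartheta(\zeta)$. At $\Gamma=2$, (1.6) becomes

$$
C(r)\sim-\frac{\sin^2\vartheta}{2\pi^2r^2},\qquad N(r)\sim\frac{(\zeta\vartheta'(\zeta))^2}{2\pi^2r^2}. \tag{4.7}
$$

The charge amplitude is thus $\sin^2\vartheta$ times that of a conductor. Calling the two amplitudes $-{\cal A}_C$ and ${\cal A}_N$, and eliminating $\vartheta$, we obtain the exact relation

$$
{\cal A}_N=\frac{(\zeta\,d{\cal A}_C/d\zeta)^2}{4{\cal A}_C(1-2\pi^2{\cal A}_C)}. \tag{4.8}
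$$

If instead $r\to\infty$ first and $\Gamma\to2^+$ afterwards, (1.4) and (1.6) give

$$
a-b\to\frac{\tau}{2\pi},\qquad a+b\to\frac{\zeta\tau'}{2\pi}. \tag{4.9}
$$

So the amplitudes have finite limits, as anticipated in ref. [1]. However, these limits exceed the values at $\Gamma=2$ by the factor $1+\tau^2$ for $C$ and the factor $(1+\tau^2)^2$ for $N$. For $\rho^T_{++}$ the jump in the amplitude is

$$
2\pi^2\zeta^4+O(\zeta^6). \tag{4.10}
$$

#### 4.3.1 Comparison with the calculation at $O(\zeta^4)$

The following two checks are not used in the proofs.

Equation (4.7) requires the $\zeta^4$ coefficients of the critical amplitudes of $\rho^T_{++}$ and $\rho^T_{+-}$ to satisfy $2{\cal A}_{++}^{(4)}-{\cal A}_{+-}^{(4)}=2\pi^2$. The values $\pm2\pi^2/3$ in eqs. (3.13) and (3.14) of ref. [1] do so.

The jump can be located in the integral (3.5) of ref. [1], which does not converge uniformly as $\Gamma\to2^+$. The region where both mobile charges are far from the root contributes

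$$
2\zeta^4\int_1^\infty x^{1-\Gamma}dx\;\times\;{\rm f.p.}\!\int_{-\infty}^\infty\left|\frac{1-t}t\right|^\Gamma dt=\frac{2\pi\Gamma\tan(\pi\Gamma/2)}{\Gamma-2}\,\zeta^4,
$$

where f.p. denotes the finite part. The integral over $t$ vanishes at $\Gamma=2$, so this region is absent there. The product nevertheless tends to $2\pi^2\zeta^4$ as $\Gamma\to2^+$, in agreement with (4.10).

## 5. SUMMARY AND COMMENTS

For the log-gas without charge ordering, the decay laws found in ref. [1] at order $\zeta^4$ hold for the full correlations. They hold in a disc of fugacities which is uniform down to the critical coupling. In this disc the dipole phase fills the whole range $2<\Gamma\le\Gamma_1$, and the pressure is analytic in $\zeta$.

Two mechanisms are responsible. First, reflection symmetry removes the term $\phi'$ from every neutral cluster. The remaining neutral terms are irrelevant in one dimension, so $\Gamma$ is not renormalized. Second, the fugacity is exactly marginal at $\Gamma=2$. Since the rods and the lattice model are governed by the same map, solvability of the latter establishes this for both.

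The resummation (1.6) plays the role which the Kosterlitz equations play for the charge ordered gas in ref. [1]. Its denominators tend to 1 at large $r$ for every $\Gamma>2$, but not at $\Gamma=2$. This is the origin of the jump in the amplitudes.

Our results are restricted to small fugacity and to $\Gamma\ge2$. They say nothing about the conducting phase, the charge ordered gas, or a possible first-order transition at high density. The function $\tau(\zeta)$ depends on the short-range regularization, and we have not found it in closed form for hard rods.

## Appendix A

Here we prove properties (a)–(d). In this appendix $O(\cdot)$ is uniform in $L$ and $A$.

**Gaussian estimates.** The derivatives $\eta^{(i)}$, $i\ge1$, have variances bounded independently of $L$. Sobolev's inequality then gives $\langle G(Y,\eta)\rangle\le M$ for $|Y|\le2$. The finite range and Hölder's inequality give $\langle G(X,\eta)^2\rangle\le M_L^{|X|}$ for all $X$. Each block of $\bar X$ covers at most $L$ blocks of $X$, and rescaling divides derivatives by at least $L$. So

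$$
G(X,\phi(\cdot/L)+\eta)\le G(\bar X,\phi)\,G(X,\eta). \tag{A1}
$$

We also use complex translations, as in ref. [9]. For a Gaussian field $\eta$ of covariance $\mathsf v$ and a real measure $m$ of bounded support,

$$
\langle F(\eta)\rangle=e^{(m,\mathsf v*m)/2}\big\langle e^{-i\eta(m)}F(\eta+i\,\mathsf v*m)\big\rangle. \tag{A2}
$$

This is the analytic continuation of the Cameron–Martin formula. It is valid when the segment of translations stays in the domain of $F$.

**Proof of (a).** Let $\|K\|\le\delta$. By (A1), a term of (2.5) is at most $G(U,\phi)\prod\delta(M_L/A)^{|Y|}$. The product is over the components of $X$ and the members of ${\cal Y}$, and $|U|\le\sum|\bar Y|$.

For $|Y|\ge3$ we have $|\bar Y|\le\frac23|Y|$. So for large $A$ there is an $M_L'$ such that every polymer satisfies

$$
(4A)^{|\bar Y|}(M_L/A)^{|Y|}\le M_L'2^{-|Y|}.
$$

Hence, for small $\delta$,

$$
(4A)^{|U|}\frac{|{\cal R}(K)(U,\phi)|}{G(U,\phi)}\le\prod_{Y\subset LU}\big(1+\delta M_L'2^{-|Y|}\big)^2\le e^{2\delta M_L'L|U|}\le2^{|U|}.
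$$

Each ${\cal R}(K)(U)$ is a polynomial in $K$, so this bound gives holomorphy.

For the derivatives in $\Gamma$, write $\eta=\eta_0+\sqrt{\Gamma-1}\,\eta_1+\sqrt\Gamma\,\eta_2$ with independent fields. Here $\eta_0$ and $\eta_1$ have covariance $\mathsf v=\int_1^2g(x/t)\,dt/t$, and $\eta_2$ has covariance $v_1-\mathsf v$.

Let $y(x)={\rm Im}\,\phi(x/L)$, extended by constants outside $LU$. Apply (A2) to $\eta_0$, with $m=-y\,dx/\!\int\mathsf v$ restricted to the 2-neighbourhood of $X$. The prefactor is at most $M^{|X|}$. The new imaginary part satisfies $\|y+\mathsf v*m\|_X\le Mh/L\le h/2$, and the segment stays in the strip by convexity.

Cauchy's estimate now bounds three derivatives in the real directions $\eta_1,\eta_2$, at a cost $M^{|X|}(1+\|\eta_1\|_X+\|\eta_2\|_X)^3$. After averaging, this only increases $M_L$. The $u_Y$ are treated in the same way, and the preceding summation applies again.

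**The linearized map.** With $u_Y=0$ for $|Y|\ge3$,

$$
{\cal L}K(U,\phi)=\sum_{\bar Y=U}\Big[\big\langle K(Y,\phi(\cdot/L)+\eta)\big\rangle-u_Y\Big].
$$

There are at most $L^2$ terms. Those with $|\bar Y|\le\frac23|Y|$ contribute at most $2L^2M_LA^{-1/3}\|K\|\le L^{-6}\|K\|$ to the norm, for large $A$. The remaining terms are the single blocks and, when $|U|=2$, one polymer of two blocks. For these $|Y|=|U|$, so the weights $A$ cancel.

Let $F=K(Y,\cdot)$ be such a term, normalized so that $|F|\le G$, and let $x_0$ be the centre of $Y$. Put $J_Q(\psi)=\langle F_{[Q]}(\psi+\eta)\rangle$. The relation $F_{[Q]}(\phi+\alpha)=e^{iQ\alpha}F_{[Q]}(\phi)$ extends $F_{[Q]}$ to all complex constant shifts $\alpha$.

The norm $\|v_1-v_1(0)\|_{[-1,1]}$ is bounded independently of $L$. Choose $h$ larger than $2\Gamma_1$ times this bound. For $Q\ne0$ apply (A2) with $m={\rm sgn}(Q)\delta_{x_0}$. The prefactor is $L^{\Gamma/2}$, and the constant part of the translation gives $L^{-\Gamma|Q|}$. So for $\|{\rm Im}\,\psi\|_Y<h/2$,

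$$
|J_Q(\psi)|\le ML^{-\Gamma(|Q|-1/2)}e^{2\|{\rm Re}\,\psi\|_Y}\quad(Q\ne0),\qquad|J_0(\psi)|\le Me^{2\|{\rm Re}\,\psi\|_Y}. \tag{A3}
$$

By Cauchy's estimate, the first three derivatives obey the same bounds in a narrower strip.

Now set $y_0=x_0/L$ and $\psi(x)=\phi(x/L)-\phi(y_0)$. Then

$$
\langle F(\phi(\cdot/L)+\eta)\rangle=\sum_Qe^{iQ\phi(y_0)}J_Q(\psi),\qquad u_Y=J_0(0).
$$

We have $\|\psi\|_Y\le|\phi|_U/L$ and, in $C^3(Y)$,

$$
\psi=L^{-1}\phi'(y_0)(x-x_0)+\tfrac12L^{-2}\phi''(y_0)(x-x_0)^2+O(L^{-3}|\phi|_U).
$$

Expand $J_{\pm1}$ to order zero and $J_0$ to order two. By (A3), the charges $|Q|\ge2$ contribute $O(L^{-3\Gamma/2})$. Since $(1+|\phi|_U)^3e^{2\|{\rm Re}\,\psi\|_Y}\le MG(U,\phi)$, we obtain

$$
\begin{aligned}
\langle F(\phi(\cdot/L)+\eta)\rangle-u_Y={}&L^{-\Gamma/2}\sum_\pm\ell_\pm e^{\pm i\phi(y_0)}+L^{-1}\ell_1\phi'(y_0)\\
&+L^{-2}\big[\ell_2\phi''(y_0)+\ell_3\phi'(y_0)^2\big]+O(L^{-\Gamma/2-1}+L^{-3})\,G(U,\phi).
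\end{aligned} \tag{A4}
$$

The $\ell$'s are linear functionals of $F$ of norm at most $M$, with $\ell_\pm=L^{\Gamma/2}J_{\pm1}(0)$. If $F$ is invariant under reflection about $x_0$, then $\ell_1=0$.

**Proof of (b)–(d).** The right side of (A4) is $O(1/L)$, and each $U$ has at most $L$ such terms. This gives (b).

On ${\cal B}$ we have $\ell_1=0$. The sum of $L^{-\Gamma/2}e^{\pm i\phi(y_0)}$ over the $L$ blocks is a Riemann sum for $\lambda e_\pm$, with error $O(1/L)G$. All other contributions total $O(1/L)$. This gives (c) with $PK=\sum_\pm\ell_\pm(K(B_0))e_\pm$, which is a projection because $\ell_\pm(e_\pm)=1$.

On ${\cal D}$ the only term not already bounded by $L^{-6}$ is $Y=B_0$, for which $y_0=0$ and $\ell_1=0$. The functionals $\ell_+,\ell_-,\ell_2,\ell_3$ are dual to the four activities listed in (d), and they define $P_{\rm c}$ and $P_{\rm n}$. The eigenvalue equations in (c) and (d) follow by direct Gaussian integration.

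## Appendix B

We derive here the exact results for the lattice model. The determinantal method is that of refs. [12, 13].

At $\Gamma=2$, Cauchy's identity writes the Boltzmann factor as $\det[k(x_i,y_j)]^2$, where $x_i$ and $y_j$ are the positive and negative charges. On the line $k=1/(x-y)$. On the ring $k=\pi/(R\sin\alpha)$, with $\alpha=\pi(x-y)/R$. The weights are therefore the principal minors of

$$
{\bf L}=\begin{pmatrix}0&w_+k\\-w_-k^{\rm t}&0\end{pmatrix}.
$$

Hence $\Xi=\det(1+{\bf L})$, and the correlations are determinants of ${\bf K}={\bf L}(1+{\bf L})^{-1}$.

On the infinite line and on the ring, $k/\pi$ is unitary. So ${\bf L}^2=-\omega$ and

$$
{\bf K}=({\bf L}+\omega)/(1+\omega). \tag{B1}
$$

On the line this is the limit of the finite volume kernels, by strong convergence of the Neumann series for small $w$. At distinct sites we therefore have

$$
\rho^T_{++}=\rho^T_{--}=0,\qquad\rho^T_{+-}(x,y)=\frac{w_+w_-}{(1+\omega)^2(x-y)^2}. \tag{B2}
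$$

On the ring, $k=-(i\pi/R)\sum_me^{2im\alpha}$, summed over $m=\frac12,\frac32,\dots,R-\frac12$. Thus ${\bf L}$ is a direct sum of $2\times2$ blocks, one for each $m$.

The exponential in $\Theta_R$ multiplies the upper right entry of ${\bf L}$ by $e^{2i\alpha}$. Since $e^{2iR\alpha}=-1$, this only reverses the sign of that entry in the block $m=\frac12$. The determinant of this block of $1+{\bf L}$ changes from $1+\omega$ to $1-\omega$. This gives the first formula in (2.11).

The same block changes the kernel (B1). Put $\rho_0=\omega/(1+\omega)$ and $\delta=-2\omega/(1-\omega^2)$. Between like sites $x,x'$ the kernel gains $\delta e^{i\pi(x-x')/R}/R$. Between unlike sites it becomes

$$
{\bf K}(x,y)=\frac{\pi w_+}{R(1+\omega)}\left[\frac1{\sin\alpha}+\frac{2ie^{i\alpha}}{1-\omega}\right],\qquad{\bf K}(y,x)=-\frac{\pi w_-}{R(1+\omega)}\left[\frac1{\sin\alpha}+\frac{2i\omega e^{-i\alpha}}{1-\omega}\right].
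$$

Forming the $2\times2$ determinants, the like pair distribution changes by $2\rho_0\delta/R$. The unlike one changes by

$$
\frac{2\rho_0\delta}R-\frac{2\omega}{R^2(1+\omega)^2}+\text{a term odd in }\alpha.
$$

Now $\partial_\Gamma\log\Theta_R$ is the resulting change in the average of $\sum_{i<j}s_is_j\log|x_i-x_j|_R$. The odd term drops out of this average. The products $\prod_{n=1}^{R-1}2\sin(\pi n/R)=R$ and $\prod_{n=1}^{R}2\sin(\pi(n-\frac12)/R)=2$ give

$$
\sum_{n=1}^{R-1}\log|n|_R=R\log\frac R{2\pi}+\log2\pi,\qquad\sum_{n=1}^R\log|n-\tfrac12|_R=R\log\frac R{2\pi}+\log2.
$$

Therefore

$$
\partial_\Gamma\log\Theta_R\big|_{\Gamma=2}=2\rho_0\delta\log\pi+\frac{2\omega}{(1+\omega)^2}\left(\log\frac R{2\pi}+\frac{\log2}R\right). \tag{B3}
$$

At $\Gamma=2$ we have $2\omega/(1+\omega)^2=\frac12(1-\Theta_R^2)$, so (B3) gives the second formula in (2.11).
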